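\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\mathbf A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Op}{Op}

\title[Observability from measurable sets in the plane]{Observability of the Schr\"odinger equation with confining potential from measurable sets in the plane}
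\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger equation in $\R^2$ with a confining potential of order $|x|^{2m}$, for any $m>0$, observed from an arbitrary Borel set. We prove that exact observability in a given time depends only on the density of the set in squares of side $\jap{x}^{-\sigma}$, as soon as $\sigma>\max(0,\frac{m-1}{2})$. In particular, any set that is thick at this scale observes the equation in arbitrarily short time, and the threshold cannot be lowered. The method also shows that, for every $s>2$, the planar sets observing $i\partial_t\psi=(-\Delta)^{s/2}\psi$ are exactly the thick sets. On surfaces, it gives a Logvinenko--Sereda inequality for eigenfunctions at the scale $\lambda^{-1/2-\eps}$. The endpoint cases, which include a conjecture of Prouff, remain open.
\end{abstract}

\maketitle
\tableofcontents

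\section{Introduction and main results}

This article deals with the planar Schr\"odinger equation
\begin{equation}\label{eq:S}
i\partial_t\psi=P\psi,\qquad P=V(x)-\tfrac12\Delta,\qquad t\in\R,\ x\in\R^2,
\end{equation}
where the real potential $V$ tends to $+\infty$ at infinity. A Borel set $\omega\subset\R^2$ \emph{observes} the equation in time $T>0$ when
\begin{equation}\tag*{$\Obs(\omega,T)$}
\exists C>0:\ \forall u\in L^2(\R^2),\qquad \|u\|_{L^2(\R^2)}^2\le C\int_0^T\|e^{-itP}u\|_{L^2(\omega)}^2\,dt .
\end{equation}
One would like to read this property off the geometry of $\omega$, without assuming that $\omega$ is open or has any regularity.

On the line, the measurable observation sets of the free equation and of the potentials $|x|^{2m}$, $m\in\mathbf N$, were characterized by Huang, Wang and Wang~\cite{HWW}; see also Martin and Pravda-Starov~\cite{MPS}. In any dimension, for potentials of at most quadratic growth, Prouff~\cite{Pro} related observability to the quantity
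\[
\mathfrak K^\infty(\omega,T)=\liminf_{\rho\to\infty}\big|\{t\in(0,T):x^t(\rho)\in\omega\}\big|,
\]
where $x^t(\rho)$ is the classical trajectory issued from the phase space point $\rho$. Let $\omega_R$ be the $R$-neighborhood of $\omega$. His theorem has two parts. If $\mathfrak K^\infty(\omega,T_0)>0$, there is $R>0$ such that $\Obs(\omega_R\setminus K,T)$ holds for all $T>T_0$ and all compact sets $K$. Conversely, $\Obs(\omega,T)$ implies $\mathfrak K^\infty(\omega_R\setminus K,T)>0$ for all large $R$ and all compact sets $K$. Thickening erases the fine structure of $\omega$. For general measurable sets, Prouff conjectured that what matters is the density of $\omega$ in balls of fixed radius, averaged along trajectories. For $V=0$, this becomes the question of whether every \emph{thick} set observes the equation, thickness meaning that $\inf_x|\omega\cap B_R(x)|>0$ for some $R$. Superquadratic potentials are outside the scope of~\cite{Pro}.

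In dimension two or more, the available results for rough sets rely on strong structural assumptions. Periodic sets of positive measure observe the free equation in the plane, by work of Le Balc'h and Martin~\cite{LBM} that builds on the theory of the two-torus~\cite{BBZ,BZ}; see~\cite{BZhu} for higher-dimensional tori. Without periodicity, Le Balc'h and Yu~\cite{LBY} treat sets whose density is \emph{close to one} in balls of radius $O(|x|^{-1})$. The criteria of Green and Kleinhenz~\cite{GK} concern uniformly continuous observation functions.

\subsection*{Motivations, assumptions and notation}

We pursue two goals:
\begin{itemize}
\item[a)] to determine below which scale the structure of a measurable set is irrelevant to exact observability;
\item[b)] to do so for all polynomial growth rates of the potential, including superquadratic ones.
\end{itemize}
Our potentials are those of~\cite{Pro}, with no restriction on $m$ and with a rough perturbation.

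\begin{assum}\label{as:V}
We have $V=V_0+V_1$, where $V_1\in L^\infty(\R^2;\R)$ and $V_0\in C^\infty(\R^2;\R)$. For some $m>0$, we have $V_0(x)\ge c\jap{x}^{2m}$ outside a compact set, and $|\partial^\alpha V_0(x)|\le C_\alpha\jap{x}^{2m-|\alpha|}$ for all $\alpha$. We set
\[
\sigma_m=\max\Big(0,\frac{m-1}{2}\Big).
\]
\end{assum}

\begin{defi}
A \emph{tiling} is a partition of $\R^2$ into half-open squares. It has \emph{order} $\sigma$ if each square $Q$ has side at most $C\inf_Q\jap{x}^{-\sigma}$, with $C$ independent of $Q$. Given a tiling, $\Av g$ denotes the function equal on each square to the mean of $g$ over that square, and
\[
\omega[\gamma]=\{\Av\one_\omega\ge\gamma\}
\]
is the union of the squares in which $\omega$ has density at least $\gamma$. A set $\omega$ is \emph{thick at scale $\jap{x}^{-\sigma}$} if there is $\gamma>0$ such that $|\omega\cap B|\ge\gamma|B|$ for every ball $B=B_{\jap{x}^{-\sigma}}(x)$ with $|x|$ large.
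\end{defi}

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_Z$ for the $L^2(Z)$ norm. For non-negative integrable functions $a,b$ and $C\ge1$, we put
\[
\fD_C(a,b)=\int(a-Cb)_++\int(b-Ca)_+ .
\]
This quantity is subadditive in the pair $(a,b)$, non-increasing in $C$, and at most $\|a-b\|_{L^1}$. It does not increase when $a$ and $b$ are both convolved with a probability density, or both replaced by their images under $\Av$.

\subsection{Main result}

\begin{theo}\label{thm:main}
Let $V$ satisfy Assumption~\ref{as:V}, and fix a tiling of order $\sigma>\sigma_m$. For every Borel set $\omega\subset\R^2$ and every $T>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Obs(\omega,T)$ holds;
\item[(ii)] $\Obs(\omega[\gamma],T)$ holds for some $\gamma>0$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:thick}
Let $V$ satisfy Assumption~\ref{as:V} and let $\sigma>\sigma_m$. Every Borel set that is thick at scale $\jap{x}^{-\sigma}$ observes~\eqref{eq:S} in every time $T>0$.
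\end{coro}

\begin{prop}[Optimality of the threshold]\label{prop:sharp}
Let $V=\jap{x}^{2m}$ with $m>0$, and let $-1<\sigma<\sigma_m$. There is a set that is thick at scale $\jap{x}^{-\sigma}$ and does not observe~\eqref{eq:S} in any time.
\end{prop}

\subsection{Idea of proof and comments}

\begin{itemize}
\item Theorem~\ref{thm:main} loses neither derivatives nor time, and $\gamma$ may be arbitrarily small. The set $\omega$ may be nowhere dense, and its pieces in different squares may be unrelated.
\item The theorem combines with any criterion for regular sets. Suppose that $m\le1$, $V_1=0$ and $\mathfrak K^\infty(\omega',T_0)>0$, and let $R$ be given by Prouff's theorem. Take a tiling of any order $\sigma>0$. Then $\Obs(\omega,T)$ holds for all $T>T_0$ whenever $\Av\one_\omega$ is bounded from below by a positive constant on $\omega'_R$, outside a compact set.
\item The exponent $\sigma_m$ has a semiclassical meaning. At distance $|x|$, the classical period is of order $|x|^{1-m}$. A wave packet that stays coherent during a time $t$ has width at least $\sqrt t$. Taking for $t$ the smaller of the period and of the observation time gives the width $|x|^{-\sigma_m}$.
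\item We do not reach the endpoint $\sigma=\sigma_m$, and we do not treat dimensions $d\ge3$. In particular, \emph{Prouff's conjecture is not settled here}. In the plane, Theorem~\ref{thm:main} reduces the study of $\Obs(\omega,T)$ to unions of squares of side $\jap{x}^{-\eps}$ when $m\le1$, with $\eps>0$ arbitrary.
\end{itemize}

The proof compares the density $|f|^2$ of a high-energy quasimode with its average $\Av|f|^2$, in both directions. We cut the scales between the wavelength and the size of the squares into a bounded number of ranges. In each range, $f$ is modeled on a one-dimensional dispersive wave with frequencies at most $K$, which lives for a time that is a large power of $K$. This long life span is where $\sigma>\sigma_m$ is used.

To show that the model wave does not concentrate, we prove an $L^4$ estimate on each level set of a square function. An induction on scales then shows that only a few level sets matter. To show that the wave has no holes, we use the convexity of the dispersion relation: by Jensen's inequality along rays, wherever the wave is small, so are its frequency pieces. If there are enough pieces, the sum of their squares is smooth by orthogonality, and it controls the averaged density.

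Several ingredients have a history. The $L^4$ orthogonality goes back to Fefferman, Zygmund and C\'ordoba~\cite{Fef,Zyg,Cor}. Removing large wave packets comes from the high--low method of Guth, Maldague and Wang~\cite{GMW}. Loss-free versions of that method recently gave sharp Strichartz estimates on the circle~\cite{DFGGL} and decoupling for the parabola with constant loss~\cite{Du}. We do not use these results: we need a comparison with the local density, and a lower bound. Uniform bounds on the small values of trigonometric series with thin spectrum originate in Nazarov's work~\cite{Naz}. Holomorphic extension in time is used for unique continuation by Burq and Zhu~\cite{BZhu}.

\subsection{Other applications}

\subsubsection{Equations without potential} For dispersion of order greater than two, we obtain a complete characterization.

\begin{theo}\label{thm:free}
Let $\omega\subset\R^2$ be a Borel set.
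\begin{enumerate}
\item[(i)] Let $s>2$. If $\omega$ is thick, it observes the equation $i\partial_t\psi=(-\Delta)^{s/2}\psi$ in every time $T>0$. If $\omega$ is not thick, it does not observe this equation in any time.
\item[(ii)] If $\omega$ is thick at scale $\jap{x}^{-\sigma}$ for some $\sigma>0$, it observes the free Schr\"odinger equation in every time $T>0$.
\end{enumerate}
\end{theo}

The necessity of thickness is known~\cite{MPS}. For $1\le s<2$, thickness is not sufficient~\cite{GK}. Among the orders $s\ge1$, the question of its sufficiency in the plane therefore remains open only for $s=2$. In the plane, item (ii) improves the condition of~\cite{LBY} from $\sigma\ge1$ and density close to one, to $\sigma>0$ and any density.

\subsubsection{Eigenfunctions on surfaces}

\begin{theo}\label{thm:surf}
Let $M$ be a closed smooth Riemannian surface and let $\eps,\gamma>0$. There are $C,\lambda_0>0$ with the following property. Suppose that $-\Delta u=\lambda^2u$ with $\lambda\ge\lambda_0$, that $0<r\le\lambda^{-1/2-\eps}$, and that the Borel set $\omega$ satisfies $|\omega\cap B|\ge\gamma|B|$ for every ball $B$ of radius $r$. Then $\|u\|_M\le C\|u\|_\omega$.
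\end{theo}

For sums of eigenfunctions with frequencies up to $\lambda$, the right scale is $\lambda^{-1}$~\cite{OP}. For a single eigenfunction, the exponent $1/2$ is optimal, since highest weight spherical harmonics concentrate within distance $\lambda^{-1/2}$ of the equator. See~\cite{WXZ} for a conjectural characterization on the sphere.

\subsection{Plan of the article}

Section~\ref{sec:model} studies the one-dimensional model and contains the main arguments. Section~\ref{sec:quasi} transfers the result to semiclassical quasimodes in two dimensions. Theorem~\ref{thm:main} and Corollary~\ref{cor:thick} are proved in Section~\ref{sec:main}, and the remaining statements in Section~\ref{sec:other}. Appendix~\ref{app:red} passes from stationary estimates to observability. Appendix~\ref{app:psi} recalls what we use about pseudodifferential operators.

\section{Study of a one-dimensional model}\label{sec:model}

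In this section, points of $\R^2$ are written $(t,x)$, with dual variables $(\tau,\xi)$, and $D=-i\partial_x$. The \emph{spectrum} of a function is the support of its Fourier transform. Convolution in $x$ alone is denoted by $*_x$. The constants $c,C$ are absolute unless otherwise indicated.

\begin{defi}
For $K,T>0$, let $\cF(K,T)$ be the set of $F\in L^2(\R^2)$ with spectrum in
\[
\{|\xi-\xi_0|\le K,\ |\tau-\varphi(\xi)|\le1/T\}
\]
for some $\xi_0\in\R$ and some $\varphi\in C^2(\R)$ with $\frac12\le\varphi''\le2$.
\end{defi}

After a modulation and a shear $x\mapsto x+vt$, we may always assume that $\xi_0=\varphi(0)=\varphi'(0)=0$. We then call $F$ \emph{normalized}. If $F\in\cF(K,T)$, then $F(r^2t,rx)\in\cF(rK,T/r^2)$.

Fix an even function $\psi\ge0$ in $C_c^\infty((-1,1))$ with $\int\psi^2=1$. Let $\kappa=2\pi|\check\psi|^2$ and $\kappa_r=r^{-1}\kappa(\cdot/r)$. Then $\kappa$ is an even Schwartz probability density with spectrum in $[-2,2]$, and $\kappa\ge c$ on $[-1,1]$. Plancherel's theorem in $\zeta$ gives
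\begin{equation}\label{eq:husimi}
\kappa_r*_x|F|^2=\int_\R\big|\psi(r(D-\zeta))F\big|^2\,r\,d\zeta .
\end{equation}

\begin{theo}\label{thm:model}
For every $\eta>0$ there are $C_\eta,K_\eta$ such that, for all $K\ge K_\eta$ and $F\in\cF(K,K^{22})$,
\[
\fD_{C_\eta}\big(|F|^2,\kappa*_x|F|^2\big)\le\eta\|F\|^2 .
\]
\end{theo}

\subsection{A weighted $L^4$ estimate}\label{sub:L4}

Let $K\ge2$ and let $F\in\cF(K,1)$ be normalized and nonzero. Fix $\theta\in C_c^\infty((-1,1);[0,1])$ with $\sum_{j\in\Z}\theta(\cdot-j)=1$. For integers $|j|\le K+1$, set
\begin{gather*}
F_j=\theta(D-j)F,\qquad f_j=e^{-i(jx+\varphi(j)t)}F_j,\qquad v_j=\varphi'(j),\qquad L_j=\partial_t-v_j\partial_x,\\
W_j=\jap{t}^{-2}\jap{x+v_jt}^{-2},\qquad a_j=W_j*|F_j|^2 .
\end{gather*}
In the coordinates $(t,x+v_jt)$, the spectrum of $f_j$ lies in $[-2,2]\times[-1,1]$. So $f_j$ is reproduced by a fixed Schwartz kernel in these coordinates, and
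\begin{equation}\label{eq:loc}
|\partial_x^\alpha L_j^\beta f_j|^2\le C_{\alpha\beta}\,W_j^2*|F_j|^2\le C_{\alpha\beta}\,a_j,\qquad |\partial_x^\alpha L_j^\beta a_j|\le C_{\alpha\beta}\,a_j .
\end{equation}
Define
\[
G=\sum_ja_j,\qquad \bar G=G*_x\big(K^{-1}\jap{\cdot/K}^{-2}\big).
\]
These functions are positive, with integrals at most $C\|F\|^2$. A translation by $y$ in the $x$ variable changes $a_j$ and $G$ by a factor at most $2\jap{y}^2$, and $\bar G$ by a factor at most $2\jap{y/K}^2$. Moreover $L_j=L_i+(v_i-v_j)\partial_x$ with $|v_i-v_j|\le CK$, and an $x$-derivative falling on the kernel $K^{-1}\jap{\cdot/K}^{-2}$ gains a factor $1/K$. Hence
\begin{equation}\label{eq:Gbar}
|\partial_x^\alpha L_j^\beta\bar G|\le C_{\alpha\beta}\,\bar G .
\end{equation}

\begin{lemm}\label{lem:L4}
Let $\Lambda$ be any positive constant multiple of $\bar G$. Then
\[
\int_{\{G\le\Lambda\}}\frac{|F|^4}{\Lambda}\le C\|F\|^2 .
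\]
\end{lemm}

\begin{proof}
\emph{Step 1 -- Truncation of the cross terms.} Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $j'<j$, write $n=j-j'$ and
\[
G_{jj'}=\sum_{j'\le i\le j}a_i,\qquad b_{jj'}=\chi(G_{jj'}/\Lambda)\,\Lambda^{-1/2}f_j\overline{f_{j'}},\qquad e_{jj'}=e^{i(nx+(\varphi(j)-\varphi(j'))t)} .
\]
On $\{G\le\Lambda\}$ we have $F_j\overline{F_{j'}}=\Lambda^{1/2}e_{jj'}b_{jj'}$. For $j'\le i\le j$, the vector field $n^{-1}L_j$ is a combination of $L_i$ and $\partial_x$ with bounded coefficients. So~\eqref{eq:loc} and~\eqref{eq:Gbar} give
\begin{equation}\label{eq:b}
|\partial_x^\alpha(n^{-1}L_j)^\beta b_{jj'}|\le C_{\alpha\beta}\,(a_ja_{j'}/\Lambda)^{1/2}\,\one_{\{G_{jj'}\le2\Lambda\}} .
\end{equation}
Put $b_{jj'}^\flat=\kappa_{16/n}*_xb_{jj'}$. Since $\kappa$ is even, Taylor's formula and the translation bounds above yield
\[
\Lambda^{1/2}|b_{jj'}-b^\flat_{jj'}|\le Cn^{-2}(a_ja_{j'})^{1/2}.
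\]
The sum of these errors over $j'<j$ is at most $CG$, and so is $\sum_j|F_j|^2$. Therefore
\begin{equation}\label{eq:FH}
|F|^2\le CG+2\Lambda^{1/2}|H|\quad\text{on }\{G\le\Lambda\},\qquad\text{where }H=\sum_{j'<j}e_{jj'}b_{jj'}^\flat .
\end{equation}

\step{Step 2 -- Orthogonality.} Fix a frequency $(\tau,k)$. The Fourier transform of $e_{jj'}b^\flat_{jj'}$ vanishes there unless $|k-n|\le n/8$. For such $n$, the function
\begin{equation}\label{eq:Phi}
\Phi_{n,k}(j)=\varphi(j)-\varphi(j-n)+\varphi'(j)(k-n)
\end{equation}
of the real variable $j$ has derivative at least $n/2-n/4=n/4$. Consequently
\[
\sum_{n:\,|k-n|\le n/8}\ \sum_{j}\jap{k-n}^{-2}\jap{(\tau-\Phi_{n,k}(j))/n}^{-2}\le C .
\]
After conjugation by $e_{jj'}$, the multipliers $k-n$ and $(\tau-\Phi_{n,k}(j))/n$ become $-i\partial_x$ and $-in^{-1}L_j$. The Cauchy--Schwarz inequality, Plancherel's theorem and~\eqref{eq:b} then give
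\[
\|H\|^2\le C\sum_{j'<j}\ \sum_{\alpha,\beta\le1}\|\partial_x^\alpha(n^{-1}L_j)^\beta b_{jj'}\|^2\le C\int\sum_{j'}\frac{a_{j'}}{\Lambda}\sum_{j>j'}a_j\one_{\{G_{jj'}\le2\Lambda\}} .
\]
The inner sum is at most $2\Lambda$, by the definition of $G_{jj'}$. So $\|H\|^2\le C\int G$, and the lemma follows from~\eqref{eq:FH}.
\end{proof}

\subsection{Absence of concentration}

Let $\cW(r,\eps)$ be the set of measurable $w:\R^2\to[0,1]$ such that $\int_Iw(t,x)\,dx\le\eps r$ for all $t$ and all intervals $I$ of length $r$. Set
\[
\Psi(K,T,\eps)=\sup\Big\{\int w|F|^2:\ w\in\cW(1,\eps),\ F\in\cF(K,T),\ \|F\|=1\Big\}.
\]
This quantity is non-decreasing in $K$ and $\eps$, and non-increasing in $T$.

\begin{prop}\label{prop:UI}
For all $K\ge2$ and $\eps>0$, we have $\Psi(K,K^8,\eps)\le C\eps^{1/3}$.
\end{prop}

\begin{proof}
\emph{Step 1 -- Weights that are constant at small scale.} Let $r\le r'$ and $F\in\cF(K,T)$. Suppose that $w\in\cW(r',\eps)$ is constant in $x$ on each interval $[jr,(j+1)r)$. Then $w\le C\kappa_r*_xw$. In~\eqref{eq:husimi}, each function $\psi(r(D-\zeta))F$ belongs to $\cF(1/r,T)$. Rescaling by $r'$, we get
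\begin{equation}\label{eq:transfer}
\int w|F|^2\le C\,\Psi(r'/r,\,T/r'^2,\,\eps)\,\|F\|^2 .
\end{equation}

\step{Step 2 -- A recursive inequality.} Let $K_k=2^{2^k}$ and $\Psi_k(\eps)=\Psi(K_k,K_k^4,\eps)$. Take $k\ge1$, $K=K_k$, $w\in\cW(1,\eps)$, and a normalized $F\in\cF(K,K^4)$ with $\|F\|=1$. Fix an integer $n\ge1$. We split $\R^2$ according to the size of $G/\bar G$.

Since $G$ is constant up to a fixed factor on unit $x$-intervals, $\int wG\le C\eps$. On the set $\{2^{i-1}\bar G<G\le2^i\bar G\}$, Lemma~\ref{lem:L4} with $\Lambda=2^i\bar G$ and the Cauchy--Schwarz inequality bound the integral of $w|F|^2$ by $C\eps^{1/2}$. On $\{G\le2^{-n}\bar G\}$, they bound it by $C2^{-n/2}$. Summing over $-n<i\le n$, we obtain
\[
\int_{\{G\le2^n\bar G\}}w|F|^2\le C\big(n\eps^{1/2}+2^{-n/2}\big).
\]

For each $t$, let $w_0(t,\cdot)$ be the indicator function of the union of the intervals $[j,j+1)$ that meet $\{G(t,\cdot)>2^n\bar G(t,\cdot)\}$. We have $G\ge c2^n\bar G$ where $w_0=1$. On any interval $I$ of length $K$ we also have $\int_IG\,dx\le CK\inf_I\bar G$. Hence $w_0\in\cW(K,C2^{-n})$.

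Let $w_1(t,\cdot)$ be the indicator function of the union of the intervals $[j\sqrt K,(j+1)\sqrt K)$ on which the mean of $w_0(t,\cdot)$ exceeds $2^{-n/2}$. Then
\[
w_0\le w_1+w_0(1-w_1),\qquad w_1\in\cW(K,C2^{-n/2}),\qquad w_0(1-w_1)\in\cW(\sqrt K,C2^{-n/2}).
\]
Apply~\eqref{eq:transfer} to the first weight with $(r,r')=(\sqrt K,K)$, and to the second with $(r,r')=(1,\sqrt K)$. In both cases $r'/r=K_{k-1}$ and $K^4/r'^2\ge K_{k-1}^4$. Altogether,
\[
\Psi_k(\eps)\le C\big(n\eps^{1/2}+2^{-n/2}+\Psi_{k-1}(C2^{-n/2})\big).
\]

\step{Step 3 -- Induction.} For $\eps<1/2$, choose $n$ with $2^{-n/2}$ comparable to $\eps^2$. This gives
\[
\Psi_k(\eps)\le C_0\eps^{1/3}+C_0\Psi_{k-1}(C_0\eps^2)
\]
with $C_0$ absolute. Fix $\eps_0<1/2$ with $C_0^{4/3}\eps_0^{1/3}\le\frac12$, and let $A\ge\max(2C_0,\eps_0^{-1/3})$. If $\Psi_{k-1}(\eps)\le A\eps^{1/3}$ for all $\eps$, the same holds for $\Psi_k$: use the recursive inequality when $\eps\le\eps_0$, and $\Psi_k\le1$ otherwise. For $k=0$ we have $|F|^2\le CG$, so $\Psi_0(\eps)\le\min(1,C\eps)$, and the induction starts if $A$ is large. Finally, any $K\ge2$ satisfies $K\le K_k\le K^2$ for some $k$.
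\end{proof}

\subsection{Frequency cut-offs and small values}

The next lemma says that a function with one-sided spectrum cannot be small on a set unless its frequency pieces are small on the same set.

\begin{lemm}\label{lem:jensen}
Let $C_0,\eta>0$, and let $\mathcal M$ be a family of uniformly bounded and uniformly Lipschitz functions on $\R^2$, supported in a common compact set. There is $C$, depending on these data, such that
\begin{equation}\label{eq:jensen}
\|\mathsf m(-i\partial_t,-i\partial_x)f\|_Z\le C\|f\|_Z+\eta\|f\|
\end{equation}
for all $\mathsf m\in\mathcal M$, all measurable $Z\subset\R^2$, and all $f\in L^2$ with spectrum in $\Gamma=\{\tau\ge|\xi|-C_0\}$.
\end{lemm}

\begin{proof}
Consider the bounded functions $\mathsf m$ on $\Gamma$ such that, for each $\eta$, inequality~\eqref{eq:jensen} holds with some $C$. They form a unital algebra that is closed under uniform limits. By the Stone--Weierstrass theorem, it is enough to show that this algebra contains $e^{-(\tau\pm\xi+C_0)}$. Uniformity over $\mathcal M$ then follows from the Arzel\`a--Ascoli theorem.

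After a modulation, these two multipliers act along the lines of direction $(1,\pm1)$. By Fubini's theorem we are reduced to the following situation: $f\in L^2(\R)$ has spectrum in $[0,\infty)$, and $g=p*f$, where $p$ is the Poisson kernel at height $1$.

Let $I$ be a unit interval and $b_I=\int_Ip*|f|^2$. On $I$ we have $|g|^2\le p*|f|^2\le Cb_I$. For $\eps\in(0,1)$, let $Y=\{t\in I:|f|^2<\eps b_I\}$. Jensen's inequality in the Hardy space, $\log|g|\le p*\log|f|$, gives on $I$
\[
\log(|g|^2/b_I)\le c|Y|\log\eps+p*(|f|^2/b_I)\le c|Y|\log\eps+C .
\]
Thus $\int_Y|g|^2\le C|Y|\eps^{c|Y|}b_I\le Cb_I/|\log\eps|$. On $I\setminus Y$ we have $|g|^2\le C\eps^{-1}|f|^2$. Summing over a partition of $\R$ into unit intervals, we find
\[
\|g\|_Z^2\le C\eps^{-1}\|f\|_Z^2+C|\log\eps|^{-1}\|f\|^2 .\qedhere
\]
\end{proof}

We will apply this to cut-offs adapted to the frequency distribution of the wave. Let $\mu$ be a finitely supported measure on $\Z$, with total mass $|\mu|$, and let $\delta\in(0,1)$. An interval $J\subset\Z$ with $R$ elements is called \emph{light} in two cases: if $\delta R\le1$, or if the integers within distance $3\delta R$ of $\min J-\frac12$ or of $\max J+\frac12$ have total mass at most $72\delta|\mu|$.

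\begin{lemm}\label{lem:partition}
For each $n\ge1$ there is $N$, depending only on $n$, such that for all $\mu$ and $\delta$ one can partition $\Z$ into at most $N$ sets $A$ with the following properties:
\begin{enumerate}
\item[(i)] each $A$ is a singleton or satisfies $\mu(A)\le2|\mu|/n$;
\item[(ii)] each $\one_A$ is a sum of at most $N$ terms $\pm\one_J$, where $J$ is $\Z$ or a light interval.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $S\subset\Z$ with at most $n$ elements such that each maximal interval of $\Z\setminus S$, called a gap, has mass at most $|\mu|/n$.

Let $s<s'$ be in $S$ and $d=s'-s$. Each of the four windows $(s-2d,s-d)$, $(s-d,s)$, $(s,s')$, $(s',s'+d)$ contains $d$ half-integers. An integer is within distance $9\delta d$ of at most $36\delta d$ half-integers. By averaging, we can pick half-integers $c_1<c_2<c_3<c_4$, one in each window, whose $9\delta d$-neighborhoods each have mass at most $36\delta|\mu|$. Put $J^1_{ss'}=\Z\cap(c_1,c_3)$ and $J^2_{ss'}=\Z\cap(c_2,c_4)$. These intervals have at most $3d$ elements.

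Take for the sets $A$ the atoms of the Boolean algebra generated by all these intervals and by the singletons of $S$. A non-empty intersection of generators is either a singleton, or an interval whose two ends are ends of generators at least as long. So it is light, and (ii) follows by inclusion--exclusion.

For (i), it suffices to check that no atom meets three gaps. Suppose that $j<s<j'<s'<j''$ with $s,s'\in S$. If $j\ge s-d$, then $J^1_{ss'}$ contains $j$ but not $j''$. Otherwise, $J^2_{ss'}$ contains $j'$ but not $j$.
\end{proof}

\subsection{Absence of holes}

\begin{prop}\label{prop:AC}
For each $r\in(0,1)$ there is $C_r$ such that, for all $K\ge2$, all $F\in\cF(K,K^{10})$ and all measurable $Z\subset\R^2$,
\[
\int_Z\kappa_r*_x|F|^2\le C_r\int_Z|F|^2+Cr\|F\|^2 .
\]
\end{prop}

\begin{proof}
We normalize $F$ and keep the notation of Subsection~\ref{sub:L4}. Three parameters $M,n,\delta$ will be chosen in this order, in terms of $r$ only.

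\step{Step 1 -- Removing large wave packets.} Let
\[
q_j=|F_j|^2*\big(K^{-1}\jap{t}^{-2}\jap{x/K}^{-2}\big),\qquad Y_j=\{|F_j|^2>Mq_j\}.
\]
Since $|F_j|^2\le CW_j^2*|F_j|^2$ and $|v_j|\le CK$, we have $\int_I|F_j|^2dx\le CK\inf_Iq_j$ on every $x$-interval $I$ of length $K$. Thus $\one_{Y_j}\in\cW(K,C/M)$. Now $F_j\in\cF(1,K^{10})$, so $F_j(K^2t,Kx)\in\cF(K,K^8)$. Proposition~\ref{prop:UI} gives $\|F_j\|_{Y_j}^2\le CM^{-1/3}\|F_j\|^2$.

Let $\Pi_j$ be the Fourier multiplier $\chi(\xi-j,\tau-\varphi(j)-v_j(\xi-j))$. Here $\chi$ is a fixed smooth function equal to $1$ on $[-1,1]\times[-2,2]$ and supported in $[-2,2]\times[-3,3]$, so that $\Pi_jF_j=F_j$. Set $F_j'=\Pi_j(\one_{Y_j^c}F_j)$ and $F'=\sum_jF_j'$. The kernel of $\Pi_j$ is bounded by any power of $W_j$, and the spectra of the $\Pi_j$ have bounded overlap. Hence
\begin{equation}\label{eq:prune}
|F_j'|^2\le CMq_j,\qquad\|F-F'\|^2\le CM^{-1/3}\|F\|^2 .
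\end{equation}

\step{Step 2 -- Localization.} Fix a Schwartz function $\phi$ with $\|\phi\|=1$ and spectrum in $[-1,1]^2$. For $z=(t_0,x_0)$, put $\phi_z=\phi(t-t_0,(x-x_0)/K)$, so that $K^{-1}\int|\phi_z|^2dz=1$. Fix $z$ until Step 5, and set
\[
U=\phi_zF,\qquad U'=\phi_zF',\qquad U_j=\theta(D-j)U,\qquad U_j'=\theta(D-j)U' .
\]
Since $|\varphi'|\le CK$ on the relevant frequencies, $U$ and $U'$ have spectrum in $\{|\tau-\varphi(\xi)|\le C\}$. Define
\[
\mu(j)=K\sum_{|i-j|\le3}q_i(z),\qquad p=(i+t-t_0)\big(i+(x-x_0)/K\big),
\]
where in the polynomial $p$ the letter $i$ is the imaginary unit. Only the $F_i$ and $F_i'$ with $|i-j|\le3$ contribute to $U_j$ and $U_j'$, and $q_i\le C|p|^2q_i(z)$. Therefore
\begin{equation}\label{eq:mu}
\|U_j\|^2\le C\mu(j),\qquad|U_j'|^2\le CMK^{-1}\mu(j)|p|^{-4},\qquad K^{-1}\int|\mu|\,dz\le C\|F\|^2 .
\end{equation}
Apply Lemma~\ref{lem:partition} to $\mu$. For $A\subset\Z$, write $U_A=\sum_{j\in A}U_j$. Let $\Sigma=\sum_A|U_A|^2$, the sum running over the partition, and define $\Sigma'$ similarly from $U'$.

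In~\eqref{eq:husimi}, at most $C/r$ of the functions $\psi(r(D-\zeta))U_A$ are nonzero for a given $\zeta$. So
\begin{equation}\label{eq:CS}
\kappa_r*_x|U|^2\le Cr^{-1}\,\kappa_r*_x\Sigma .
\end{equation}

\step{Step 3 -- The function $\Sigma$ is nearly smooth.} Write $\Sigma'=\Sigma'_0+H$. Here $H$ collects the products $U_j'\overline{U'_{j'}}$ with $j,j'$ in the same set $A$ and $|j-j'|\ge16$. The function $\Sigma_0'$ has $x$-spectrum in $[-18,18]$ and $L^1$ norm at most $C\|U'\|^2$. Since $\kappa$ is even, Bernstein's inequality gives
\[
\|\Sigma_0'-\kappa_r*_x\Sigma_0'\|_{L^1}\le Cr^2\|U'\|^2 .
\]
For $l=j-j'\ge16$, the spectrum of $pU_j'\overline{U_{j'}'}$ lies in $\{|k-l|\le2,\ |\tau-\Phi_{l,k}(j)|\le Cl\}$, with $\Phi$ as in~\eqref{eq:Phi}. These sets have bounded overlap, because $\Phi_{l,k}'\ge l/4$. The terms with $j<j'$ are the complex conjugates. By~\eqref{eq:mu} and Lemma~\ref{lem:partition}(i),
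\[
\|H\|_{L^1}\le CK^{1/2}\|pH\|\le CM\Big(\sum_A\sum_{j\ne j'\in A}\mu(j)\mu(j')\Big)^{1/2}\le CMn^{-1/2}|\mu| .
\]
Finally, $\sum_A\|U_A\|^2\le\|U\|^2$, and the same holds for $U'$ and $U-U'$. Altogether,
\begin{equation}\label{eq:smooth}
\|\Sigma-\kappa_r*_x\Sigma\|_{L^1}\le C\Big(r^2\|U'\|^2+Mn^{-1/2}|\mu|+\|U-U'\|\big(\|U\|+\|U'\|\big)\Big).
\end{equation}

\step{Step 4 -- The function $\Sigma$ is small where $U$ is small.} Let $J=\{a,\dots,b\}$ be a light interval with $R$ elements. If $\delta R\le1$, let $\mathsf m=\sum_{j\in J}\theta(\cdot-j)$. Otherwise, let $\mathsf m$ be the piecewise linear function equal to $1$ on $[a,b]$ and to $0$ outside $[a-\delta R,b+\delta R]$. By lightness and~\eqref{eq:mu},
\[
\|U_J-\mathsf m(D)U\|^2\le C\delta|\mu| .
\]
In both cases, $\mathsf m(a+R\,\cdot)$ is bounded by $1$, supported in $[-1,2]$ and $C/\delta$-Lipschitz.

Now apply to $U$ the modulation and the shear that bring the frequency $a$ to the origin with zero velocity, followed by the parabolic rescaling that divides frequencies by $R\ge1$. The new spectrum lies in $\{\xi^2/4-C\le\tau\le\xi^2+C\}$. On this set, the multiplier $\mathsf m(a+R\xi)$ is unchanged if we insert a fixed cut-off in $\tau$. Lemma~\ref{lem:jensen} therefore applies, and gives
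\[
\|U_J\|_Z^2\le C_\delta\|U\|_Z^2+C\delta|\mu| .
\]
By Lemma~\ref{lem:partition}(ii), if $\delta$ is small enough in terms of $n$ and $r$, then
\begin{equation}\label{eq:inherit}
\int_Z\Sigma\le C_{n,\delta}\int_Z|U|^2+r^2|\mu| .
\end{equation}

\step{Step 5 -- Conclusion.} Together, \eqref{eq:CS}, \eqref{eq:smooth} and~\eqref{eq:inherit} bound $\int_Z\kappa_r*_x|U|^2$ by an expression that no longer involves the partition. Integrate this bound against $K^{-1}dz$, using~\eqref{eq:prune} and~\eqref{eq:mu}:
\[
\int_Z\kappa_r*_x|F|^2\le Cr^{-1}C_{n,\delta}\int_Z|F|^2+Cr^{-1}\big(r^2+Mn^{-1/2}+M^{-1/6}\big)\|F\|^2 .
\]
It remains to take $M=r^{-12}$ and $n=\lceil r^{-28}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
On each unit $x$-interval $I$, we have $\kappa*_x|F|^2\ge c\int_I|F|^2dx$. So the indicator function of $\{|F|^2>M\kappa*_x|F|^2\}$ belongs to $\cW(1,C/M)$. Proposition~\ref{prop:UI} gives
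\[
\int\big(|F|^2-M\kappa*_x|F|^2\big)_+\le CM^{-1/3}\|F\|^2 .
\]
For the other half of $\fD$, let $r\in(0,1)$ and $K\ge\max(2,1/r)$. The function $F(t/r^2,x/r)$ belongs to $\cF(K^2,K^{20})$. Apply Proposition~\ref{prop:AC} to it and scale back, choosing $Z=\{\kappa*_x|F|^2>C_r|F|^2\}$. This yields $\int(\kappa*_x|F|^2-C_r|F|^2)_+\le Cr\|F\|^2$.
\end{proof}

\section{Study of semiclassical quasimodes}\label{sec:quasi}

We return to the notation $x\in\R^2$, and write $B_r=B_r(0)$.

\begin{theo}\label{thm:quasi}
Let $\mathcal V$ be a compact subset of $C^\infty(\overline{B_2};\R)$ such that $|W|+|\nabla W|>0$ on $\overline{B_2}$ for every $W\in\mathcal V$. For all $\eps,\eta>0$ there are $C,h_0>0$ such that
\[
\fD_C\big(|f|^2,\Av|f|^2\big)\le\eta\Big(\|f\|^2+h^{-2}\|(-h^2\Delta+W)f\|^2\Big)
\]
for all $h\le h_0$, all $W\in\mathcal V$, all $f\in H^2(\R^2)$ supported in $B_1$, and every tiling whose squares meeting $B_1$ have side at most $h^{1/2+\eps}$.
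\end{theo}

We will argue along sequences $h\to0$. For non-negative sequences $a=a_h$ and $b=b_h$ that are bounded in $L^1$, write $a\lhd b$ if
\[
\lim_{C\to\infty}\limsup_{h\to0}\int(a-Cb)_+=0,
\]
and write $a\sim b$ if $a\lhd b$ and $b\lhd a$. This is Le Cam's notion of contiguity. The relation $\lhd$ is transitive, since $(a-CC'c)_+\le(a-Cb)_++C(b-C'c)_+$. It is preserved by finite sums, by averaging, and by perturbations tending to zero in $L^1$.

We call $a$ \emph{regular at scale $r=r_h$} if $a\sim\tilde a$ for some $\tilde a\ge0$ with $r\|\nabla\tilde a\|_{L^1}\to0$. Let $\mathbf K_r$ denote convolution with $\kappa_r\otimes\kappa_r$. If $a$ is regular at scale $r$, and the squares of the tiling have side at most $r$, Poincar\'e's inequality applied to $\tilde a$ shows that
\begin{equation}\label{eq:reg}
a\sim\mathbf K_ra\qquad\text{and}\qquad a\sim\Av a .
\end{equation}

\subsection{Turning points and atoms}

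\begin{lemm}\label{lem:turning}
Let $W_h\to W$ in $C^1(B_2;\R)$. Let $f_h\in H^2_{\rm loc}(B_2)$ satisfy $\|f_h\|_{B_2}\le1$ and $\|(-h^2\Delta+W_h)f_h\|_{B_2}\le Ch$. Suppose that $|f_h|^2dx$ converges weakly to $\nu$ on $B_2$. Then $\nu$ is supported in $\{W\le0\}$ and has no atom in $\{W<0\}$. If $W$ is smooth, we also have $\nu(\{W=0,\nabla W\ne0\})=0$.
\end{lemm}

\begin{proof}
Pair the equation with $\chi f_h$, where $\chi\in C_c^\infty(B_2)$. This shows that, along a subsequence, $h^2\operatorname{Re}(\nabla f_h\otimes\nabla\overline{f_h})\,dx$ converges to a non-negative matrix-valued measure $\Xi$ with trace $-W\nu$. This proves the first claim.

Next pair the equation with $X\cdot\nabla f_h+\frac12(\operatorname{div}X)f_h$, where $X$ is a real smooth vector field with compact support. Taking real parts and integrating by parts, we obtain in the limit
\[
\Big|\int DX:d\Xi-\frac12\int X\cdot\nabla W\,d\nu\Big|\le C\Big(\int|X|^2|W|\,d\nu\Big)^{1/2}.
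\]
Let $\chi$ be a cut-off equal to $1$ near the origin. Take $X=\chi((x-x_0)/\delta)(x-x_0)$ and let $\delta\to0$. We get $W(x_0)\nu(\{x_0\})=0$.

For the last claim, take $X=\chi_0(x)\chi(W/\delta)\nabla W$ with $0\le\chi_0\in C_c^\infty(B_2)$. Then $|DX||W|$ is bounded and tends to zero pointwise as $\delta\to0$. So $\int_{\{W=0\}}\chi_0|\nabla W|^2d\nu=0$.
\end{proof}

\subsection{The classically allowed region}

\begin{prop}\label{prop:regular}
Let $W_h\to W$ in $C^\infty$ near a point $x_0$ with $W(x_0)<0$. There is a ball $B$ centered at $x_0$ with the following property. If $f=f_h$ is supported in $B$, with $\|f\|\le C$ and $\|(-h^2\Delta+W_h)f\|\le Ch$, then $|f|^2$ is regular at scale $h^{1/2+\eps}$ for every $\eps>0$.
\end{prop}

\begin{proof}
Near $x_0$, consider the metric $g=-W_h\,dx^2$ and the operator $Q=-h^2\Delta_g-1$. In dimension two, $Q=|W_h|^{-1}(-h^2\Delta+W_h)$, so $\|Qf\|\le Ch$. Let $p=|\xi|^2/|W_h|$. All bounds on $g$ below are uniform in $h$.

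We may assume $\eps\le1/4$. Put $\beta=\eps/100$, and let $\delta_0>0$ be a small constant. We treat two choices of parameters simultaneously:
\[
\text{(A)}\ \ r=h^{1-\beta},\ \ \delta=\delta_0;\qquad\qquad\text{(B)}\ \ h^{1-2\beta}\le r\le h^{1/2+\eps},\ \ \delta=h^{1-\beta}/r .
\]
In both cases, $r\delta$ is comparable to $h^{1-\beta}$ and $h^{1/2-\eps}\le\delta\le\delta_0$. Set $\ell=h^{1-80\beta}\delta^{-2}$ and $R=rh^{-2\beta}$. For small $h$ we have
\begin{equation}\label{eq:par}
\ell\le1,\qquad r\le\delta,\qquad R\le h^\beta\ell,\qquad h+h^2\delta^{-2}+\ell\delta^2\le Ch/\ell .
\end{equation}

\step{Step 1 -- Decomposition along geodesics.} Choose $B$ so small that the oriented geodesics meeting $2B$ form a smooth two-parameter family, each with Fermi coordinates on a neighborhood of $2B$. Take a partition of unity $\sum_\Theta\alpha_\Theta^2=1$ on this family, with bounded overlap, where $\alpha_\Theta$ is adapted to the $\delta$-neighborhood of a geodesic $\Theta$. We regard $\alpha_\Theta$ as a function on phase space, homogeneous of degree $0$ in $\xi$, with $\{p,\alpha_\Theta\}=0$. Let
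\[
a_\Theta=\chi_0(x)\chi_1(p)\alpha_\Theta,\qquad f_\Theta=\Op(a_\Theta)f,
\]
where $\chi_0\in C_c^\infty(2B)$ equals $1$ near $B$, and $\chi_1$ is supported near $1$ and equals $1$ in a neighborhood of $1$.

Let $a=\sum_\Theta\epsilon_\Theta a_\Theta$, with independent random signs $\epsilon_\Theta$. Then $|\partial^\alpha a|\le C_\alpha\delta^{-|\alpha|}$, and the same bounds hold for $\{p,a\}$. We use Appendix~\ref{app:psi} and average over the signs. With~\eqref{eq:par} and the ellipticity of $Q$ away from $\{p=1\}$, this gives
\begin{equation}\label{eq:Theta}
\sum_\Theta\|f_\Theta\|^2\le C,\qquad\sum_\Theta\|Qf_\Theta\|^2\le C(h/\ell)^2,\qquad\sum_\Theta\Op(a_\Theta)^*f_\Theta=f+o_{L^2}(1).
\end{equation}

\step{Step 2 -- Reduction to the model.} We claim that $\sum_\Theta|f_\Theta|^2$ is regular at scale $rh^{-\beta}$.

In the Fermi coordinates $(t,y)$ of $\Theta$, we have $g=b^2dt^2+dy^2$ with $|b-1|+|\partial_tb|\le Cy^2$ and $|\partial_yb|\le C|y|$. Let $(\tau,\zeta)$ be the dual variables. On the support of $a_\Theta$ we have $|y|+|\zeta|\le C\delta$ and $\frac12\le\tau\le2$. In particular, $f_\Theta$ is supported in $\{|y|\le C\delta\}$.

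Take a partition of unity $\sum_k\chi_k^2=1$ adapted to rectangles of size $\ell\times\ell\delta$ in $(t,y)$. Write $\alpha=(\Theta,k)$ and $f_\alpha=\chi_kf_\Theta$. Up to $O(h^\infty)$, the semiclassical Fourier transforms of $f_\Theta$ and $f_\alpha$ are supported in
\begin{equation}\label{eq:sector}
\{|\zeta|\le C\delta,\ \tfrac14\le\tau\le4\}.
\end{equation}
Indeed, outside this set the phase of the oscillatory integral defining them has $(t,y)$-gradient at least $c\delta$. Each integration by parts then gains $h/(\ell\delta^2)+h/\delta^2\le Ch^{80\beta}$. There are only polynomially many indices $\alpha$, so these errors are negligible.

Let $b_\alpha$ be the value of $b$ at a point of the support of $f_\alpha$, and let $Q_\alpha=-h^2(b_\alpha^{-2}\partial_t^2+\partial_y^2)-1$. On this support, $|b-b_\alpha|\le C\ell\delta^2$. The first-order terms of $Q$ contribute $O(h)$. The commutator with $\chi_k$ contributes $O(h/\ell)$, because $h\partial_y$ has size $\delta$ on~\eqref{eq:sector}. By~\eqref{eq:par} and~\eqref{eq:Theta},
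\[
\sum_\alpha\|Q_\alpha f_\alpha\|^2\le C(h/\ell)^2 .
\]
Let $F_\alpha$ be the Fourier projection of $f_\alpha$ onto the part of~\eqref{eq:sector} where $|b_\alpha^{-2}\tau^2+\zeta^2-1|\le h^{1-\beta}/\ell$. Then $\sum_\alpha\|f_\alpha-F_\alpha\|^2\to0$.

Now change variables by $y=Ry'$ and $t=-h^{-1}R^2t'$. The spectrum of $F_\alpha$ then lies near the graph of
\[
\varphi(\xi)=-b_\alpha R^2h^{-2}\sqrt{1-(h\xi/R)^2}.
\]
If $\delta_0$ is small, $\frac12\le\varphi''\le2$ on the relevant interval, and we extend $\varphi$ to $\R$ with the same bounds. Thus $F_\alpha$ belongs to $\cF(K,T)$, with
\[
K=C\delta R/h\asymp h^{-3\beta},\qquad T=c\,h^{1+\beta}\ell R^{-2}\asymp h^{-73\beta}.
\]
For small $h$ we have $T\ge K^{22}$, and Theorem~\ref{thm:model} applies uniformly in $\alpha$. It compares $|F_\alpha|^2$ with $\tilde a_\alpha=\kappa_R*_y|F_\alpha|^2$.

In the variables $(t,y)$, the $y$-frequencies of $\tilde a_\alpha$ are at most $2/R$. Its $t$-frequencies are at most $C/R+Ch^{-\beta}/\ell\le C/R$, since the arc has bounded slope. Bernstein's inequality gives $\|\nabla\tilde a_\alpha\|_{L^1}\le CR^{-1}\|F_\alpha\|^2$.

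Multiply $\tilde a_\alpha$ by a cut-off that is supported in the Fermi chart and equals $1$ on $2B$. Return to the variable $x$, and sum over $\alpha$. We obtain $\tilde a$ with $\tilde a\sim\sum_\alpha|f_\alpha|^2=\sum_\Theta|f_\Theta|^2$ and $\|\nabla\tilde a\|_{L^1}\le C/R$. The claim follows, since $rh^{-\beta}/R\to0$.

\step{Step 3 -- The first range of scales.} In case (A), there are finitely many indices $\Theta$, and the symbols $a_\Theta$ are bounded in $C_c^\infty$. Up to an error that is small in operator norm uniformly in $h$, each of $\Op(a_\Theta)$ and $\Op(a_\Theta)^*$ is a finite sum of operators $\chi(x)\mathsf m(hD)$ with $\chi,\mathsf m\in C_c^\infty$. Up to $o(1)$ in $L^2$, the functions $f$ and $f_\Theta$ have spectrum in a ball of radius $C/h$. After a dilation, such a ball lies in the cone of Lemma~\ref{lem:jensen}. Hence
\[
|f_\Theta|^2\lhd|f|^2\qquad\text{and}\qquad|\Op(a_\Theta)^*f_\Theta|^2\lhd|f_\Theta|^2 .
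\]
With~\eqref{eq:Theta}, this gives $|f|^2\sim\sum_\Theta|f_\Theta|^2$. By Step 2, $|f|^2$ is regular at scale $h^{1-2\beta}$.

\step{Step 4 -- Iteration.} Consider case (B), and suppose that $|f|^2$ is regular at scale $r$. For $|w|\le1$, the function $\mathbf K_rw$ has derivatives of order $k$ bounded by $C_kr^{-k}$. By Appendix~\ref{app:psi}, its commutator with $\Op(a)$ has norm $O(h/(r\delta))=O(h^\beta)$. Averaging over the signs and using~\eqref{eq:Theta}, we find
\[
\sum_\Theta\int(\mathbf K_rw)|f_\Theta|^2=\int(\mathbf K_rw)|f|^2+o(1),
\]
uniformly in $w$. By duality, $\mathbf K_r|f|^2-\mathbf K_r\sum_\Theta|f_\Theta|^2\to0$ in $L^1$. Convolution preserves regularity at any given scale, so Step 2 shows that $\mathbf K_r|f|^2$ is regular at scale $rh^{-\beta}$. By~\eqref{eq:reg}, so is $|f|^2$. Starting from Step 3, we reach the scale $h^{1/2+\eps}$ after at most $1/\beta$ iterations.
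\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Suppose that the statement fails for some $\eps$ and $\eta$. Then there is a sequence of counterexamples with $h\to0$, $C\to\infty$, $W_h\to W$, and $\|f\|^2+h^{-2}\|(-h^2\Delta+W_h)f\|^2=1$. We may assume that $|f|^2dx$ converges weakly to $\nu$. Subdividing the squares that miss $B_1$, we may also assume that all squares have side at most $h^{1/2+\eps}$.

By Lemma~\ref{lem:turning}, $\nu$ is carried by $\{W<0\}$. So there are finitely many smooth functions $\chi_i$, each supported in a ball given by Proposition~\ref{prop:regular}, such that $\sum_i\chi_i^2\le1$ and $\int(1-\sum_i\chi_i^2)\,d\nu<\eta/4$. Since $\|h\nabla f\|\le C$, each $\chi_if$ satisfies the hypotheses of that proposition. By~\eqref{eq:reg}, $|\chi_if|^2\sim\Av|\chi_if|^2$. Subadditivity now gives $\limsup_{h\to0}\fD_C(|f|^2,\Av|f|^2)<\eta$ for some fixed $C$, a contradiction.
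\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For $f$ in the domain of $P$, write $N_E(f)=\|f\|^2+\|(P-E)f\|^2$.

\begin{prop}[Stationary estimate]\label{prop:stat}
Let $V$ satisfy Assumption~\ref{as:V} and let $\sigma>\sigma_m$, or let $V=0$ and $\sigma>0$. Fix a tiling of order $\sigma$ and a compact set $K$. For every $\eta>0$ there are $C,E_0$ such that, for all $E\ge E_0$ and all $f$ in the domain of $P$,
\[
\fD_C\big(|f|^2,\Av|f|^2\big)+\|f\|_K^2\le\eta N_E(f).
\]
\end{prop}

\begin{proof}
Removing $V_1$ changes $N_E$ by a bounded factor, so we assume that $V_1=0$.

\step{Step 1 -- Scaling.} If $m\le1$ or $V=0$, set $a=1$ and $\sigma'=\sigma$. If $m>1$, set $a=E^{(m-1)/4m}$ and $\sigma'=2(\sigma-\sigma_m)/(m+1)$. In the variable $ax$, the operator $a^{-2}(P-E)$ has the same form as $P-E$, with potential $a^{-2}V(\cdot/a)$ and energy $a^{-2}E$. This change does not increase $N_E(f)/\|f\|^2$. We keep the letters $x,V,E$ for the new objects, and put $\Lambda=\sqrt E$, which tends to infinity.

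For $\delta\in(0,1)$, let $\Omega_\delta=\{|x|\ge\delta\Lambda,\ V\le E/\delta\}$. Assumption~\ref{as:V} gives, on $\Omega_{\delta/2}$,
\begin{equation}\label{eq:Vb}
|V-E|\le C_\delta\Lambda^2,\qquad|\partial^\alpha V|\le C_{\alpha,\delta}\Lambda^{2-|\alpha|}\quad(|\alpha|\ge1).
\end{equation}
The squares that meet $\Omega_{\delta/2}$ have side at most $C_\delta\Lambda^{-\sigma'}$.

\step{Step 2 -- Negligible regions.} The energy identity gives $\int V|f|^2\le(E+1)N_E(f)$. So the mass of $f$ in $\{V>E/\delta\}$ is at most $C\delta N_E(f)$.

The functions $W=2(V(\Lambda\,\cdot)-E)/\Lambda^2$ are bounded in $C^2(\overline{B_2})$, and $W(0)\to-2$. Apply Lemma~\ref{lem:turning} to $f(\Lambda\,\cdot)$ with $h=\Lambda^{-2}$. Since the limit measures have no atom at the origin, an argument by contradiction shows that $\|f\|_{B_{\delta\Lambda}}^2\le\frac\eta{10}N_E(f)$ when $\delta$ is small and $E$ is large. We fix $\delta$ such that the mass of $f$ outside $\Omega_\delta$ is at most $\frac\eta5N_E(f)$. For large $E$, the rescaled set $K$ is contained in $B_{\delta\Lambda}$. From now on, constants may depend on $\delta$.

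\step{Step 3 -- Localization.} Let $\varrho=(1+|V-E|+|\nabla V|^2)^{1/2}$. By~\eqref{eq:Vb}, we have $\varrho\le C\Lambda$ and $|\nabla\varrho|\le C$ on $\Omega_{\delta/2}$. For a small constant $c$, we can therefore find points $x_i\in\Omega_\delta$ and radii $\ell_i=c\varrho(x_i)$ such that the balls $B_{2\ell_i}(x_i)$ lie in $\Omega_{\delta/2}$, have bounded overlap, and satisfy $\varrho\asymp\ell_i$ on them. We can also find $\chi_i\in C_c^\infty(B_{\ell_i}(x_i))$ with $|\partial^\alpha\chi_i|\le C_\alpha\ell_i^{-|\alpha|}$, such that $\sum_i\chi_i^2\le1$, with equality on $\Omega_\delta$.

Since $|V-E|\le C\ell_i^2$ on $B_{2\ell_i}(x_i)$, Caccioppoli's inequality yields
\[
\|\nabla f\|_{B_{\ell_i}(x_i)}\le C\ell_i\|f\|_{B_{2\ell_i}(x_i)}+C\|(P-E)f\|_{B_{2\ell_i}(x_i)} .
\]
Hence $\sum_iN_E(\chi_if)\le CN_E(f)$. It remains to show that, for each $\eta'>0$, there is $C'$ such that
\begin{equation}\label{eq:piece}
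\fD_{C'}\big(|\chi_if|^2,\Av|\chi_if|^2\big)\le\eta'N_E(\chi_if)
\end{equation}
for all $i$ and all large $E$. The proposition then follows from subadditivity and Step 2.

\step{Step 4 -- Proof of~\eqref{eq:piece}.} In the variable $y=(x-x_i)/\ell_i$, we have
\[
P-E=\tfrac12\ell_i^2(-h^2\Delta_y+W),\qquad h=\ell_i^{-2},\qquad W(y)=2\ell_i^{-2}\big(V(x_i+\ell_iy)-E\big).
\]
All derivatives of $W$ are bounded on $B_2$, by~\eqref{eq:Vb} and the definition of $\varrho$. When $\ell_i$ is large, $|W|+|\nabla W|^2$ is bounded from below there. In the variable $y$, the relevant squares have side at most $C\ell_i^{-1-\sigma'}=Ch^{(1+\sigma')/2}$. So Theorem~\ref{thm:quasi} gives~\eqref{eq:piece} whenever $\ell_i\ge\ell_0$, for some $\ell_0$ depending on $\eta'$.

When $\ell_i\le\ell_0$, the energy identity gives $\|\nabla(\chi_if)\|^2\le C\ell_0^2N_E(\chi_if)$. By Poincar\'e's inequality,
\[
\big\||\chi_if|^2-\Av|\chi_if|^2\big\|_{L^1}\le C\Lambda^{-\sigma'}\ell_0N_E(\chi_if),
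\]
which is enough for large $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\Av\one_\omega$, so that $\int_\omega\Av|f|^2=\int d|f|^2$. By Proposition~\ref{prop:stat}, for each $\eta>0$ there is $C$ such that, for all large $E$,
\begin{equation}\label{eq:two}
\int d|f|^2\le C\|f\|_\omega^2+\eta N_E(f),\qquad\|f\|_\omega^2\le C\int d|f|^2+\eta N_E(f).
\end{equation}

We first make a remark. Suppose that $\|u_k\|=1$ and $\int_0^T\|e^{-itP}u_k\|_Z^2\,dt\to0$, where $|Z|>0$. By Lemma~\ref{lem:red}(i), the projection of $u_k$ onto each eigenspace of $P$ tends to zero in $L^2(Z)$. Eigenspaces are finite-dimensional, and a nonzero eigenfunction cannot vanish on a set of positive measure~\cite{FG}. Hence $\chi(P)u_k\to0$ in $L^2(\R^2)$ for all $\chi\in C_c(\R)$, and Lemma~\ref{lem:red}(ii) is available.

\step{(ii) implies (i).} If (ii) holds, then $|\omega|>0$. If (i) fails, there are unit vectors $u_k$ with $\int_0^T\|e^{-itP}u_k\|_\omega^2\,dt\to0$. The first inequality in~\eqref{eq:two} and Lemma~\ref{lem:red}(ii) give $\int_0^T\!\int d\,|e^{-itP}u_k|^2\to0$. Since $d\ge\gamma\one_{\omega[\gamma]}$, this contradicts (ii).

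\step{(i) implies (ii).} If (ii) fails, there are unit vectors $u_k$ with $\int_0^T\|e^{-itP}u_k\|_{\omega[1/k]}^2\,dt\to0$. By (i), some $\omega[1/k_0]$ contains a square, so the remark applies. Since $d\le1/k+\one_{\omega[1/k]}$, we have $\int_0^T\!\int d\,|e^{-itP}u_k|^2\to0$. The second inequality in~\eqref{eq:two} and Lemma~\ref{lem:red}(ii) then contradict (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thick}]
Tile the plane by the maximal dyadic squares $Q$ of side at most $16\inf_Q\jap{x}^{-\sigma}$. Far from the origin, each of them contains a ball $B_{\jap{x}^{-\sigma}}(x)$ of comparable area. So $\Av\one_\omega$ is bounded from below by a positive constant outside a compact set. By Proposition~\ref{prop:stat}, for each $\eta>0$ there is $C$ such that, for all large $E$,
\begin{equation}\label{eq:thickstat}
\|f\|^2\le C\|f\|_\omega^2+\eta N_E(f).
\end{equation}
Suppose that unit vectors $u_k$ satisfy $\int_0^T\|e^{-itP}u_k\|_\omega^2\,dt\to0$. The remark above and Lemma~\ref{lem:red}(ii), with $w_1=1$, would give $T=\int_0^T\|e^{-itP}u_k\|^2dt\to0$, which is absurd.
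\end{proof}

\section{Proofs of the other results}\label{sec:other}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Suppose first that $m\le1$, so that $\sigma<0$. Take $0<\beta<-\sigma$ and $\omega=\{|x_2|\ge\jap{x_1}^\beta\}$. This set is thick at scale $\jap{x}^{-\sigma}$. The axis $\{x_2=0\}$ carries trajectories of arbitrarily high energy, and it meets each $\omega_R$ in a bounded set. So for every $R$ there is a compact set $K$ with $\mathfrak K^\infty(\omega_R\setminus K,T)=0$ for all $T$. The necessary condition of~\cite{Pro} excludes observability.

Suppose now that $m>1$. Choose $\sigma'$ with $\max(0,\sigma)<\sigma'<\sigma_m$. In the sector of angular momentum $l$, the operator $P$ is unitarily equivalent to $-\frac12\partial_\varrho^2+U_l$ on $(0,\infty)$, where
\[
U_l(\varrho)=\frac{l^2-1/4}{2\varrho^2}+\jap{\varrho}^{2m}.
\]
For large $l$, the minimum of $U_l$ is attained at a point $\varrho_l\asymp l^{1/(m+1)}$. We have $U_l''\ge c\varrho_l^{2m-2}$ everywhere, and $U_l''\le C\varrho_l^{2m-2}$ on $[\varrho_l/2,2\varrho_l]$. A trial function of width $\varrho_l^{-\sigma_m}$ shows that the lowest eigenvalue is at most $\min U_l+C\varrho_l^{m-1}$. The corresponding normalized eigenfunction $u_l$ of $P$ therefore satisfies
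\[
\int(|x|-\varrho_l)^2|u_l|^2\le C\varrho_l^{-2\sigma_m}.
\]
Let $\omega$ be the complement of the annuli $\{||x|-\varrho_l|\le\varrho_l^{-\sigma'}\}$, where $l$ runs through a sufficiently lacunary sequence. Then $\omega$ is thick at scale $\jap{x}^{-\sigma}$. Along this sequence, $\|u_l\|_\omega^2\le C\varrho_l^{2\sigma'-2\sigma_m}\to0$, so $\Obs(\omega,T)$ fails for all $T$. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

Let $H=(-\Delta)^{s/2}$ in case (i) and $H=-\frac12\Delta$ in case (ii). Define $N_E$ with $H$ in place of $P$. In case (ii), estimate~\eqref{eq:thickstat} follows from Proposition~\ref{prop:stat}, as in the proof of Corollary~\ref{cor:thick}.

Let us prove~\eqref{eq:thickstat} in case (i), when $\omega$ is thick. Tile the plane by squares of a fixed size such that $\Av\one_\omega\ge\gamma>0$. Write $E=\lambda^s$ and $h=\lambda^{-s}$, and let $f_1$ be the Fourier projection of $f$ onto $\{\lambda/2\le|\xi|\le2\lambda\}$. Then
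\[
\|f-f_1\|+\|(-\lambda^{-2}\Delta-1)f_1\|\le Ch\|(H-E)f\| .
\]
In the variable $y=\lambda^{1-s}x$, the operator $-\lambda^{-2}\Delta-1$ becomes $-h^2\Delta_y-1$. The squares have side $Ch^{1-1/s}$, and $1-1/s>1/2$. Take a periodic partition of unity $\sum_i\chi_i^2=1$ subordinate to unit balls in $y$. Apply Theorem~\ref{thm:quasi} with $W=-1$ to each $\chi_if_1$, and sum. For each $\eta>0$, this gives $\fD_C(|f_1|^2,\Av|f_1|^2)\le\eta N_E(f)$ with some $C$ and for all large $E$. Estimate~\eqref{eq:thickstat} follows.

In both cases, suppose that unit vectors $u_k$ satisfy $\int_0^T\|e^{-itH}u_k\|_\omega^2\,dt\to0$. By Lemma~\ref{lem:red}(i), $\|\chi(H)u_k\|_\omega\to0$ for all $\chi\in C_c(\R)$. The set $\omega$ is thick. The Logvinenko--Sereda theorem~\cite{Kov} states that $\|g\|\le C_{\omega,R}\|g\|_\omega$ for all $g\in L^2$ with spectrum in $B_R$. So $\chi(H)u_k\to0$. Lemma~\ref{lem:red}(ii) with $w_1=1$ now gives a contradiction.

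Finally, if $\omega$ is not thick, there are points $x_k$ with $|\omega\cap B_k(x_k)|\to0$. For any fixed $u\ne0$, the translates $u(\cdot-x_k)$ violate the observability inequality, by dominated convergence. \qed

\subsection{Proof of Theorem~\ref{thm:surf}}

Cover $M$ by finitely many isothermal charts, and let $\sum_i\chi_i^2=1$ be a subordinate partition of unity. In each chart the metric is $e^{2\phi}dx^2$. With $h=1/\lambda$, we have $\|(-h^2\Delta-e^{2\phi})\chi_iu\|\le Ch\|u\|_M$. Tile the chart by squares of side $Cr$, with $C$ so large that each square meeting the support of $\chi_i$ contains a geodesic ball of radius $r$. On these squares, $\omega$ has density at least $c\gamma$. Theorem~\ref{thm:quasi}, used with $\eps/2$, gives for every $\eta>0$ and large $\lambda$
\[
c\gamma\|\chi_iu\|^2\le\int_\omega\Av|\chi_iu|^2\le C_\eta\|\chi_iu\|_\omega^2+\eta\|u\|_M^2 .
\]
Sum over $i$ and choose $\eta$ small. \qed

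\appendix

\section{Reduction to a stationary inequality}\label{app:red}

The second part of the next lemma is a variant of the resolvent method of Burq and Zworski~\cite{BZ04}.

\begin{lemm}\label{lem:red}
Let $H$ be self-adjoint and bounded from below on $L^2(\R^2)$. Let $T>0$, let $u_k$ be unit vectors, and put $u_k(t)=e^{-itH}u_k$.
\begin{enumerate}
\item[(i)] If $\int_0^T\|u_k(t)\|_Z^2\,dt\to0$, then $\|\chi(H)u_k\|_Z\to0$ for all $\chi\in C_c(\R)$.
\item[(ii)] Assume that $\chi(H)u_k\to0$ for all $\chi\in C_c(\R)$. Let $w_1,w_2:\R^2\to[0,1]$ be measurable. Suppose that for each $\eta>0$ there are $C,E_0$ such that
\[
\int w_1|f|^2\le C\int w_2|f|^2+\eta\big(\|f\|^2+\|(H-E)f\|^2\big)
\]
for all $E\ge E_0$ and all $f$ in the domain of $H$. If $\int_0^T\!\int w_2|u_k(t)|^2\to0$, then $\int_0^T\!\int w_1|u_k(t)|^2\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $H\ge0$.

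(i) The function $z\mapsto\log\|e^{-izH}u_k\|_Z$ is subharmonic and non-positive on the lower half-plane. It is therefore bounded above by the Poisson integral of its boundary values. On $(0,T)$, these boundary values tend to $-\infty$ in measure. Hence $\|e^{-sH}u_k\|_Z\to0$ for each $s>0$. The functions $E\mapsto e^{-sE}$ span a dense subspace of $C_0([0,\infty))$, which proves the claim.

(ii) Let $\phi\in C_c^\infty((0,T);[0,1])$ and $f_{k,E}=\int e^{itE}\phi(t)u_k(t)\,dt$. This vector lies in the domain of $H$. Plancherel's theorem gives
\[
\int\|f_{k,E}\|^2dE=2\pi\|\phi\|^2,\qquad\int\|(H-E)f_{k,E}\|^2dE=2\pi\|\phi'\|^2 .
\]
Moreover $\int_{E\le E_0}\|f_{k,E}\|^2dE=(b(H)u_k,u_k)$ for a function $b$ that tends to zero at $+\infty$. So this integral tends to zero. Apply the hypothesis to $f_{k,E}$ and integrate over $E\ge E_0$. We obtain
\[
\limsup_{k\to\infty}\int\phi(t)^2\int w_1|u_k(t)|^2\,dx\,dt\le\eta\big(\|\phi\|^2+\|\phi'\|^2\big).
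\]
Let $\eta\to0$, and then let $\phi$ increase to $\one_{(0,T)}$.
\end{proof}

\section{Pseudodifferential operators}\label{app:psi}

We use the standard quantization
\[
\Op(a)f(x)=(2\pi h)^{-2}\iint e^{i(x-y)\cdot\xi/h}a(x,\xi)f(y)\,dy\,d\xi .
\]
The function $\Op(a)f$ is supported in the projection of the support of $a$. The following facts can be found in~\cite[Chapter 4]{Zw}.

Let $a$ be a real symbol supported in a fixed compact set, with $|\partial^\alpha a|\le C_\alpha\delta^{-|\alpha|}$ and $h^{1/2-\eps}\le\delta\le1$. Then $\Op(a)$ is bounded on $L^2$, uniformly in $h$. In operator norm,
\[
\Op(a)^*=\Op(a)+O(h\delta^{-2}),\qquad\Op(a)^*\Op(a)=\Op(a^2)+O(h\delta^{-2}).
\]
If $p$ is a quadratic polynomial in $\xi$ whose coefficients have bounded derivatives, then
\[
[\Op(p),\Op(a)]=\tfrac hi\Op(\{p,a\})+O(h^2\delta^{-2}).
\]
Finally, let $w(x)$ satisfy $|\partial^\alpha w|\le C_\alpha r^{-|\alpha|}$, with $h/\delta\le r\le\delta$. In the variables $(x/r,\xi/\delta)$, both $w$ and $a$ have bounded derivatives, and the semiclassical parameter is $h/(r\delta)$. Therefore $\|[w,\Op(a)]\|\le Ch/(r\delta)$.

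\end{document}
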